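\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,geometry,booktabs,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title{On moduli divisible by $9$ and $15$ in odd distinct covering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2026, Dai, Li, Li, and Yi showed that an odd distinct covering system must have a modulus divisible by $9$ and a modulus divisible by $5$. We prove that it must have a single modulus divisible by $15$. Hence every distinct covering system has a modulus divisible by $2$ or $15$. We also show that, in the odd case, both the multiple of $9$ and the multiple of $15$ can be found below $10^{40}$. The proof uses a variant of the distortion method in which the mass of each fibre is allowed to change. H\"older's inequality, with weights adapted to the fibre, then reduces the contribution of all primes from $11$ onward to a scalar recursion for a moment of order $7/3$.
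\end{abstract}
\maketitle

\section{Introduction and main results}

Finitely many residue classes with moduli greater than $1$ form a \emph{covering system} if every integer lies in one of them. The system is \emph{distinct} if no modulus is repeated, and \emph{odd} if every modulus is odd. We write a distinct system as $\{a_d+d\Z:d\in\mathcal D\}$ and put $Q=\operatorname{lcm}(\mathcal D)$.

Covering systems go back to Erd\H os~\cite{Erdos}. His minimum modulus problem was solved by Hough~\cite{Hough} in 2015, but the question of Erd\H os and Selfridge, whether an odd distinct covering system exists, is still open. In 2019, Hough and Nielsen~\cite{HN} showed that such a system would have a modulus divisible by $3$. Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba~\cite[Theorem~1.4]{BBMST} used their distortion method to prove that $9\mid Q$ or $15\mid Q$. Directly after that theorem they point out that, in the second alternative, they could not obtain a \emph{single} modulus divisible by $15$.

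Dai, Li, Li, and Yi~\cite[Theorem~1.1]{DLLY} recently proved that $45\mid Q$. Their result still allows the primes $3$ and $5$ never to occur in the same modulus, and it gives no bound on the moduli that supply the factors $9$ and $5$. Our theorem settles both points.

\begin{theorem}\label{thm:main}
Every odd distinct covering system has a modulus divisible by $15$ and a modulus divisible by $9$. Each of them can be chosen less than $10^{40}$ and with all prime factors less than $10^4$.
\end{theorem}

In particular, the number $3$ in the theorem of Hough and Nielsen can be replaced by $15$.

\begin{corollary}
Every distinct covering system has a modulus divisible by $2$ or by $15$.
\end{corollary}

Theorem~\ref{thm:main} implies $45\mid Q$, and our proof does not use the computations of~\cite{DLLY}, which involve all primes up to $10^7$. Every numerical assertion below is an evaluation of an explicit formula. The longest is a scalar recursion over the $164$ primes from $11$ to $997$.

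\begin{remark}
We do not resolve the Erd\H os--Selfridge problem. Our estimates are also too weak to show that a single modulus is divisible by $45$.
\end{remark}

\medskip
\noindent\textbf{Notation.}
Throughout, $k=7/3$ and $x_+=\max\{x,0\}$. Measures are nonnegative but need not be probability measures, and $|\mu|$ is the total mass of $\mu$. A measure on a finite set has \emph{density at most $\kappa$} if it is bounded by $\kappa$ times the uniform probability measure. The letters $p,q,\ell$ denote primes, and $p^-$ is the prime before $p$. We let $J_p$ be a random positive integer with $\mathbb P(J_p\ge j)=p^{1-j}$, and put $\rho_p=\E J_p^k$.

\medskip
\noindent\textbf{Proof strategy.}
As in~\cite{Hough,BBMST}, we expose the classes one prime at a time and maintain a measure on the uncovered points. The distortion method preserves the mass of every fibre. It must then cap the density on the fibre, and the moment estimates of~\cite{BBMST} pay for this cap at all later primes. We instead give mass about $1-\alpha^k$ to a fibre of which a proportion $\alpha$ is covered. The density on such a fibre can be large, but the smaller mass compensates for it in the $k$th moment. Section~\ref{sec:tools} makes this precise.

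Section~\ref{sec:large} treats the primes $p\ge11$. Section~\ref{sec:small} constructs the measure at $3$, $5$, and $7$, with weights that depend on the position of the given classes. The two parts are combined in Section~\ref{sec:proof}.

Several ingredients come from earlier work. The moment that we track plays the role of Hough's bias statistics~\cite{Hough}. Inequality~\eqref{eq:nested} underlies the convex comparison of~\cite[Section~2.2]{DLLY}; a convexity argument of this kind was found independently by Balister and Walker Mackay~\cite{BWM}. Conditioning on the complement of the prime-power classes, and playing the two uncovered classes modulo $3$ against each other, also appear in~\cite{DLLY}. Optimized measures at the small primes were used in~\cite{BBMSTsf}.

\section{Reweighting and moment comparison}\label{sec:tools}

In this section, we define the moments to be tracked and bound their growth at one prime. Fix $n\in\{9,15\}$ and a finite family of classes $a_d+d\Z$ with distinct odd moduli $d>1$. Fix also $h\ge3$, at least as large as every exponent in the prime factorizations of the moduli.

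\subsection{Counting functions}

Put $\Omega_p=\prod_{3\le q\le p}\Z/q^h\Z$, viewed as a cyclic group. A \emph{counting function} on $\Omega_p$ is a function
\[
X(x)=\sum_m\one_{\{x\equiv b_m\bmod m\}},
\]
where the $b_m$ are arbitrary integers. It is \emph{full} if $m$ runs over all positive divisors of $|\Omega_p|$, and \emph{restricted} if $m$ runs over those not divisible by $n$. In both cases $X\ge1$, because of the term $m=1$. For a measure $\mu$ on $\Omega_p$, define
\[
N(\mu)=\max_{X\text{ restricted}}\int X^k\,d\mu,
\qquad
N^*(\mu)=\max_{X\text{ full}}\int X^k\,d\mu.
\]

Let $p\ge7$, and let $B_p\subseteq\Omega_p$ be the union of some of the given classes whose moduli have largest prime factor $p$. For each $e\ge1$, the residues $b_m=a_{mp^e}$ of these classes, completed arbitrarily, define a counting function $Y_e$ on $\Omega_{p^-}$. By the union bound, the proportion of the fibre above $x\in\Omega_{p^-}$ that lies in $B_p$ is at most
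\begin{equation}\label{eq:alpha}
\alpha(x)=\frac{Y(x)}{p-1},\qquad Y=\sum_{e\ge1}(p-1)p^{-e}Y_e.
\end{equation}
Thus $Y$ is a convex combination of counting functions. They can be taken restricted if no modulus used in $B_p$ is divisible by $n$.

\subsection{Two convexity inequalities}

Let $f$ be increasing and convex, let $s_i\ge0$, and put $S_i=s_0+\dots+s_i$. For any sets $C_1,C_2,\dots$,
\begin{equation}\label{eq:nested}
f\Bigl(s_0+\sum_{i\ge1}s_i\one_{C_i}\Bigr)\le f(s_0)+\sum_{i\ge1}\one_{C_i}\bigl(f(S_i)-f(S_{i-1})\bigr).
\end{equation}
Indeed, add the terms one at a time. Before the $i$th term is added, the sum is at most $S_{i-1}$, and the increments of $f$ are nondecreasing.

For $0\le a<K$, define
\[
T_K(a)=a\,\theta^{-4/3},\qquad\text{where }\theta=1-(a/K)^{3/4}.
\]

\begin{lemma}\label{lem:holder}
For all $s,t\ge0$ we have $a(s+t)^k\le T_K(a)s^k+Kt^k$. Moreover, $T_K'(a)=\theta^{-k}$ is increasing in $a$, and it is convex on the range where $\theta\le10/11$.
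\end{lemma}

\begin{proof}
For $a>0$, convexity gives $(s+t)^k\le\theta^{-4/3}s^k+(1-\theta)^{-4/3}t^k$, and $a(1-\theta)^{-4/3}=K$. Differentiation gives $T_K'=\theta^{-7/3}$ and
\[
T_K''=\frac{7(1-\theta)}{4a\,\theta^{10/3}},\qquad
\frac{aT_K'''}{T_K''}=\frac{5(1-\theta)}{2\theta}-\frac14 .\qedhere
\]
\end{proof}

\subsection{Extending a measure by one prime}

Fix $p\ge7$ and positive parameters $K,K',\lambda_0$. Put
\[
a(\kappa)=\kappa+\frac{T_{K'}(\kappa)-\kappa}{p},\qquad
H(\kappa)=\frac{T_K(a(\kappa))-\kappa}{p},
\]
for those $\kappa\ge0$ with $\kappa<K'$ and $a(\kappa)<K$. The function $H$ is increasing and convex. Call a pair $(m,\kappa)$ \emph{admissible} if $m+H(\kappa)\le\lambda_0$; these pairs form a convex set. Call a measure on $\Z/p^h\Z$ admissible if it has mass $m$ and density at most $\kappa$ for some admissible pair. In particular, the zero measure is admissible.

\begin{lemma}\label{lem:extend}
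Let $\mu$ be a measure on $\Omega_{p^-}$, and let $\mu'(x,y)=\mu(x)\nu_x(y)$, where every $\nu_x$ is admissible. Then $N(\mu')\le\Lambda N(\mu)$ and $N^*(\mu')\le\Lambda N^*(\mu)$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\lambda_0+\frac Kp+\frac{K'\rho_p}{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ have mass $m$ and density at most $\kappa$, with $(m,\kappa)$ admissible. Let $C_e$ be a class modulo $p^e$ for $1\le e\le h$, let $s_0,\dots,s_h\ge0$, and put $s_e=0$ for $e>h$. Write $J=J_p$. By~\eqref{eq:nested},
\begin{align*}
I:=\int\Bigl(s_0+\sum_{e}s_e\one_{C_e}\Bigr)^kd\nu
&\le ms_0^k+\kappa\sum_{e\ge1}p^{-e}(S_e^k-S_{e-1}^k)\\
&=\Bigl(m-\frac\kappa p\Bigr)s_0^k+\frac\kappa p\Bigl\{\Bigl(1-\frac1p\Bigr)S_1^k+\frac1p\,\E S_{J+1}^k\Bigr\}.
\end{align*}
Minkowski's inequality gives $\E S_{J+1}^k\le(S_1+t)^k$, where
\[
t^k=\E(s_2+\dots+s_{J+1})^k\le\sum_{e\ge2}u_es_e^k,\qquad
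u_e=\E\bigl[J^{k-1}\one_{\{J\ge e-1\}}\bigr].
\]
Note that $\sum_{e\ge2}u_e=\rho_p$. Apply Lemma~\ref{lem:holder} first to $\kappa(S_1+t)^k$ with parameter $K'$, and then to $a(\kappa)(s_0+s_1)^k$ with parameter $K$. This yields
\begin{equation}\label{eq:fibre}
I\le\bigl(m+H(\kappa)\bigr)s_0^k+\frac Kp s_1^k+\frac{K'}{p^2}t^k\le\sum_{e\ge0}\lambda_es_e^k,
\end{equation}
where $\lambda_1=K/p$ and $\lambda_e=K'u_e/p^2$ for $e\ge2$. The weights $\lambda_e$ do not depend on $\nu$, and their sum is $\Lambda$.

Now let $X$ be a counting function on $\Omega_p$. Group its terms by the exponent $e$ of $p$ in the modulus. Dropping the conditions modulo $p^e$ turns the $e$th group into a counting function $X_e$ on $\Omega_{p^-}$, of the same kind as $X$ because $p\nmid n$. For fixed $x$, the $e$th group is $X_e(x)$ times an average of indicators of classes modulo $p^e$. Hence convexity and~\eqref{eq:fibre} give
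\[
\int X(x,y)^k\,d\nu_x(y)\le\sum_{e=0}^h\lambda_eX_e(x)^k.
\]
Integrating with respect to $\mu$ completes the proof.
\end{proof}

\section{The primes from eleven onward}\label{sec:large}

We first choose the mass of each fibre, then the parameters of Lemma~\ref{lem:extend}, and finally sum the losses of mass over all primes.

\subsection{The mass of a fibre}

\begin{lemma}\label{lem:mass}
Let $0\le\alpha<1$, $m=\min\{1-\alpha^k,\,2.2(1-\alpha)\}$, and $\kappa=m/(1-\alpha)$. Then
\[
1-1.0032\,\alpha^k\le m\le1-0.56(\kappa-1.017)_+^2.
\]
\end{lemma}

\begin{proof}
The function $(2.2\alpha-1.2)/\alpha^k$ is largest at $\alpha=21/22$, where it equals $0.9(22/21)^k<1.0032$. This gives the lower bound.

For the upper bound, consider
\[
P(t)=(u+vt^7)(1-t^6)-(1-t^{14})=(u-1)-ut^6+vt^7-vt^{13}+t^{14},
\]
where $u=1.01644\ldots$ and $v=1.33641\ldots$ are determined by $P(3/4)=P'(3/4)=0$. We have $P(1)=0$ and $P'(1)=14-6(u+v)<0$, so $P$ also has a root greater than $1$. By Descartes' rule of signs, $P$ has at most four positive roots counted with multiplicity, and we have found all of them. Since $P(0)>0$, it follows that $P\ge0$ on $[0,1]$.

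Taking $t=\alpha^{1/6}$ gives $\kappa\le1.0165+1.3365\,\alpha^{7/6}$. As $\kappa\le2.2$, this implies $\alpha^{7/6}\ge\sqrt{0.56}\,(\kappa-1.017)$. Now use $m\le1-\alpha^{7/3}$.
\end{proof}

\subsection{One prime stage}

Define $\Lambda_p$ by
\[
\begin{array}{c|ccccc}
p&11&13&17&19&23\\ \hline
\Lambda_p&1.5509&1.4363&1.3072&1.2672&1.2123
\end{array}
\]
and by $\Lambda_p=1+4.109/p+17.2/p^2$ for $p\ge29$.

\begin{proposition}\label{prop:step}
Let $p\ge11$, let $\mu$ be a measure on $\Omega_{p^-}$, and let $B_p$ be as in~\eqref{eq:alpha}. There is a measure $\mu'(x,y)=\mu(x)\nu_x(y)$ vanishing on $B_p$, in which each $\nu_x$ has mass at most $1$ and density at most $2.2$, such that
\[
N(\mu')\le\Lambda_pN(\mu),\qquad N^*(\mu')\le\Lambda_pN^*(\mu),\qquad
|\mu'|\ge|\mu|-\frac{1.0032\,N^*(\mu)}{(p-1)^k}.
\]
If no modulus used in $B_p$ is divisible by $n$, the last inequality holds with $N$ in place of $N^*$.
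\end{proposition}

\begin{proof}
If $\alpha(x)\ge1$, put $\nu_x=0$. Otherwise take $m,\kappa$ from Lemma~\ref{lem:mass} with $\alpha=\alpha(x)$, and spread the mass $m$ evenly over the points of the fibre outside $B_p$. The density is then at most $\kappa\le2.2$. In both cases $|\nu_x|\ge1-1.0032\,\alpha(x)^k$, so~\eqref{eq:alpha} and Jensen's inequality give the bounds for $|\mu'|$.

It remains to choose parameters for which every $\nu_x$ is admissible and $\Lambda\le\Lambda_p$. Take $r$ from Table~\ref{tab:parameters} in the appendix if $p\le23$, and $r=1$ if $p\ge29$. Put
\begin{gather*}
A=\frac{(p-1)(1+r)^{4/3}+(1+2r)^{4/3}}p,\qquad
b=\frac{(p-1)(1+r)^k+(1+2r)^k-p}{p^2},\\
\kappa_0=1.017+\frac b{1.12},\qquad K=\kappa_0Ar^{-4/3},\qquad K'=\kappa_0(2+1/r)^{4/3},\\
\lambda_0=1-\frac{b^2}{2.24}+\frac{\kappa_0(A-1)}p.
\end{gather*}
By Lemma~\ref{lem:mass} and the monotonicity of $H$, admissibility follows once we show that
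\[
F(\kappa):=1-0.56(\kappa-1.017)^2+H(\kappa)\le\lambda_0\qquad(1.017\le\kappa\le2.2).
\]
In $T_{K'}(\kappa_0)$ we have $\theta=(1+r)/(1+2r)$. Hence $a(\kappa_0)=\kappa_0A(1+r)^{-4/3}$, and in $T_K(a(\kappa_0))$ we have $\theta=1/(1+r)$. Therefore $H(\kappa_0)=\kappa_0(A-1)/p$ and $H'(\kappa_0)=b$, that is,
\[
F(\kappa_0)=\lambda_0,\qquad F'(\kappa_0)=0.
\]
Appendix~\ref{app:parameters} checks that $F(2.2)$ is defined, that $F(2.2)<\lambda_0$, and that $\Lambda\le\Lambda_p$.

Since $K,K'<7$ and $a(\kappa)\ge\kappa>1$, both values of $\theta$ stay below $10/11$ on our interval. By Lemma~\ref{lem:holder}, the functions $a'$ and $T_K'\circ a$ are positive, increasing, and convex there. Their product is convex, and hence so is $F'$. Because $F(2.2)<F(\kappa_0)$, the function $F'$ is negative somewhere to the right of $\kappa_0$. By convexity, $F'\ge0$ to the left of $\kappa_0$, while to the right it can change sign only from negative to positive. Thus $F\le\max\{F(\kappa_0),F(2.2)\}=\lambda_0$, and Lemma~\ref{lem:extend} applies.
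\end{proof}

\subsection{The sum over all primes}

For $p\ge11$, put
\[
G_p=\sum_{q\ge p}\frac1{(q-1)^k}\prod_{p\le\ell<q}\Lambda_\ell,
\qquad
W=\sum_{q>10^4}\frac1{(q-1)^k}\prod_{11\le\ell<q}\Lambda_\ell.
\]

\begin{lemma}\label{lem:sum}
We have $G_{11}\le0.0441$ and $W\le0.0004$.
\end{lemma}

\begin{proof}
Let $p_j$ be the $j$th prime, so that $p_{169}=1009$. Dusart~\cite{Dusart} proved that $p_j\ge j(\log j+\log\log j-1)$ for $j\ge2$. The right side exceeds $974$ at $j=169$, and its derivative exceeds $6.9$ from there on. Hence, for $i\ge0$,
\[
p_{169+i}-1\ge w_i:=973+6.9i,\qquad \Lambda_{p_{169+i}}\le1+4.127/w_i.
\]
Put $g(w)=w^{-4/3}/4.99$. For $w\ge973$, Taylor's theorem gives $(1+6.9/w)^{-4/3}\le1-9.123/w$, and so
\[
w^{-k}+(1+4.127/w)\,g(w+6.9)\le g(w).
\]
Iterating this inequality bounds every partial sum of $G_{p_{169+i}}$ by $g(w_i)$. In particular, $G_{1009}\le2.08\cdot10^{-5}$. The recursion
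\begin{equation}\label{eq:recursion}
G_{p_j}=(p_j-1)^{-k}+\Lambda_{p_j}G_{p_{j+1}}
\end{equation}
then gives $G_{11}\le0.0441$; intermediate values are listed in Appendix~\ref{app:sums}.

The first prime above $10^4$ is $p_{1230}$, which corresponds to $i=1061$. We have
\[
\prod_{11\le\ell<1000}\Lambda_\ell<90,\qquad
\prod_{i=0}^{1060}\Bigl(1+\frac{4.127}{w_i}\Bigr)\le e^{4.127/973}\Bigl(\frac{w_{1061}}{973}\Bigr)^{4.127/6.9}<3.62,
\]
and $g(w_{1061})<1.2\cdot10^{-6}$. The product of these three bounds is less than $0.0004$.
\end{proof}

\section{The primes three, five, and seven}\label{sec:small}

Let $c$ be the piecewise linear function on $[1,\infty)$ with $c(1)=0$ and with slopes
\[
0.067,\quad0.097,\quad0.131,\quad0.164,\quad0.192
\]
on $[1,2]$, $[2,3]$, $[3,4]$, $[4,5]$, and $[5,\infty)$, respectively. It is increasing and convex, and it will measure the loss of mass at $7$.

\begin{proposition}\label{prop:five}
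There is a probability measure $\mu_5$ on $\Omega_5$, of density at most $4.1$, that vanishes on each given class whose modulus divides $15^h$ and is not divisible by $n$, and that satisfies
\[
N(\mu_5)\le9.321,\qquad N^*(\mu_5)\le18.5,\qquad \int c(X)\,d\mu_5\le0.107
\]
for every restricted counting function $X$.
\end{proposition}

We prove this separately for the two values of $n$.

\subsection{The case of fifteen}

Here only the classes modulo powers of $3$ and modulo powers of $5$ must be avoided. We take a product measure $\mu_5=\mu_3\otimes\nu$.

\medskip\noindent\emph{The measure at three.}
Delete one class modulo $3$, and one class modulo $9$ outside it, in such a way that the given classes with moduli $3$ and $9$, if present, are deleted. Five classes modulo $9$ remain, which we call \emph{cells}. Three cells lie in one class modulo $3$, and two lie in another. Since $\sum_{e\ge3}3^{2-e}=1/2$, there are numbers $t_z\ge0$ with $\sum_zt_z=1$ such that the given classes modulo $3^e$, $e\ge3$, cover at most a proportion $t_z/2$ of the cell $z$.

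To each cell $z$ attach the following vector $d^{(z)}$ indexed by the cells. The bar separates the two classes modulo $3$, and the entry at $z$ is underlined:
\begin{equation}\label{eq:templates}
\text{I: }(1,\,1,\,1\mid1.26,\,\underline{1.72}),\qquad
\text{II: }(1.05,\,1.05,\,\underline{1.3}\mid1.185,\,1.185).
\end{equation}
Let $m^{(z)}$ be obtained from $d^{(z)}$ by halving the underlined entry. For both types, the entries of $m^{(z)}$ sum to $5.12$. Put $d=\sum_zt_zd^{(z)}$ and $m=\sum_zt_zm^{(z)}$. Since $d^{(w)}_w\ge d_w$ for each cell $w$,
\[
m_w=d_w-\tfrac12t_wd_w^{(w)}\le(1-t_w/2)\,d_w.
\]
Define the probability measure $\mu_3$ by spreading the mass $m_w/5.12$ evenly over the uncovered part of each cell $w$. A class modulo $3^e$ inside $w$ then has mass at most $3^{2-e}d_w/5.12$. In particular, $\mu_3$ has density at most $9\cdot1.72/5.12<3.03$.

Let $\varphi$ be increasing and convex, of polynomial growth, and put
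\[
\delta_j=\varphi(j+1)-\varphi(j),\qquad R_j=\sum_{i\ge1}3^{-i}\delta_{j+i-1}.
\]

\begin{lemma}\label{lem:three}
Let $X=1+\sum_{e=1}^h\one_{C_e}$, where $C_e$ is a class modulo $3^e$. Let $\sigma_w$ be the value of $1+\one_{C_1}+\one_{C_2}$ on the cell $w$. Then
\begin{equation}\label{eq:three}
5.12\int\bigl(\varphi(X)-\varphi(1)\bigr)d\mu_3\le\sum_wm_w\bigl(\varphi(\sigma_w)-\varphi(1)\bigr)+\max_wd_wR_{\sigma_w}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a cell $w$, and let $e_1<e_2<\cdots$ be the indices $e\ge3$ with $C_e\subseteq w$. By~\eqref{eq:nested}, the cell contributes at most
\[
m_w\bigl(\varphi(\sigma_w)-\varphi(1)\bigr)+d_w\sum_i3^{2-e_i}\delta_{\sigma_w+i-1}
\]
to the left side. The sequence $3^{i-e_i}$, continued by zeros, is nonincreasing, while $\delta_{\sigma_w+i-1}$ is nondecreasing. Chebyshev's sum inequality for the probability weights $2\cdot3^{-i}$ therefore gives
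\[
\sum_i3^{2-e_i}\delta_{\sigma_w+i-1}\le2R_{\sigma_w}\sum_i3^{2-e_i}.
\]
Each $e\ge3$ occurs for at most one cell, and $\sum_{e\ge3}3^{2-e}=1/2$. Summing over the cells proves the lemma.
\end{proof}

The right side of~\eqref{eq:three} is convex in $(t_z)$. To bound it, we need only consider the two vectors in~\eqref{eq:templates}, the two choices of $C_1$, and the five choices of $C_2$.

\medskip\noindent\emph{The measure at five.}
Let $\nu$ be the uniform probability measure on the complement of the given classes modulo powers of $5$. It has density at most $4/3$, so $\mu_5$ has density at most $4.1$. Let $U$ be a random nonnegative integer with $\mathbb P(U\ge e)=\frac43\,5^{-e}$ for $e\ge1$.

A restricted counting function has the form $X(x,y)=X_0(x)+\sum_e\one_{C'_e}(y)$, with $X_0$ as in Lemma~\ref{lem:three} and $C'_e$ a class modulo $5^e$. For increasing convex $f$, inequality~\eqref{eq:nested} gives
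\[
\int f(X)\,d\mu_5\le\int\varphi(X_0)\,d\mu_3,\qquad\varphi(s)=\E f(s+U).
\]
For a full counting function, define $X_e$ as in the proof of Lemma~\ref{lem:extend}, with $X_e=0$ for $e>h$. Convexity and~\eqref{eq:nested} give
\[
\int X^k\,d\nu\le\E(X_0+\dots+X_U)^k\le\E\Bigl[(U+1)^{k-1}\sum_{e\le U}X_e^k\Bigr],
\]
so that $N^*(\mu_5)\le\E(U+1)^k\,N^*(\mu_3)$.

The following table lists upper bounds for the three functions that we need. Its last two columns give the maximum of the right side of~\eqref{eq:three} for each type of vector.
\begin{center}
\small
\begin{tabular}{lcccccccc}
\toprule
$\varphi(s)$&$\varphi(1)$&$\delta_1$&$\delta_2$&$R_1$&$R_2$&$R_3$&I&II\\\midrule
$\E(s+U)^k$&2.6831&5.3858&9.4697&3.7757&5.9414&8.3544&33.982&33.887\\
$s^k$&1&4.0397&7.9406&3.0608&5.1427&7.4875&28.272&27.857\\
$\E c(s+U)$&0.0249&0.0773&0.1082&0.0463&0.0617&0.0769&0.420&0.407\\
\bottomrule
\end{tabular}
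\end{center}
The maxima in column I are, in order,
\[
3\delta_1+\delta_2+R_3,\qquad2.12\,\delta_1+0.86\,\delta_2+1.72R_3,\qquad3\delta_1+\delta_2+1.72R_1.
\]
Consequently,
\begin{gather*}
N(\mu_5)\le2.6831+\frac{33.982}{5.12}<9.321,\qquad
N^*(\mu_5)\le2.6831\Bigl(1+\frac{28.272}{5.12}\Bigr)<18.5,\\
\int c(X)\,d\mu_5\le0.0249+\frac{0.420}{5.12}<0.107.
\end{gather*}
This proves Proposition~\ref{prop:five} for $n=15$.

\subsection{The case of nine}

Now the classes to be avoided have moduli $3$, $5^j$, and $3\cdot5^j$. Delete the given class modulo $3$, or any class if there is none. Name the other two classes $A$ and $B$ so that the given class modulo $15$, if present, does not meet $B$. The classes modulo $5^j$ cover at most $1/4$ of the $5$-coordinate, and $\sum_{j\ge2}5^{1-j}=1/4$. Hence, for some $t\in[0,1/4]$, the uncovered proportion of the $5$-coordinate is at least $(2.75-t)/5$ above $A$ and at least $(3.5+t)/5$ above $B$.

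Spread the masses
\[
m_A=1.1(2.75-t),\qquad m_B=3.5+t
\]
evenly over the uncovered points above $A$ and $B$, respectively. Call the resulting measure $\eta$, and put $\mu_5=\eta/|\eta|$. Then $|\eta|\ge6.5$. Above $r\in\{A,B\}$, a class modulo $5^j$ has $\eta$-mass at most $d_r5^{1-j}$, where $d_A=1.1$ and $d_B=1$. Thus $\mu_5$ has density at most $15\cdot1.1/6.5<4.1$.

Let $X$ be a restricted counting function, let $f$ be increasing and convex, and write $J=J_5$. We may assume that the class modulo $3$ in $X$ is $A$ or $B$. Put $s_r=2$ if this class is $r$, and $s_r=1$ otherwise. Let $n_r$ be the number of $1\le j\le J$ for which the class modulo $3\cdot5^j$ in $X$ lies in $r$. Applying~\eqref{eq:nested} with the classes ordered by $j$ gives
\[
\int f(X)\,d\eta\le\sum_{r\in\{A,B\}}\bigl\{(m_r-d_r)f(s_r)+d_r\,\E f(s_r+J+n_r)\bigr\}.
\]
We have $n_A+n_B\le J$. For each value of $J$, convexity shows that the largest case has $n_A=J$ or $n_B=J$. So the integral is at most the larger of
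\begin{gather*}
(m_A-1.1)f(2)+(m_B-1)f(1)+\E\bigl[1.1f(2J+2)+f(J+1)\bigr],\\
(m_A-1.1)f(1)+(m_B-1)f(2)+\E\max\left\{\begin{matrix}f(2J+2)+1.1f(J+1),\\ f(J+2)+1.1f(2J+1)\end{matrix}\right\}.
\end{gather*}
For $f(s)=s^k$ and for $f=c$, the first expression is largest at $t=0$ and the second at $t=1/4$. For $f(s)=s^k$ they are less than $60.05$ and $60.41$. For $f=c$ they are less than $0.65$ and $0.68$. Division by $6.5$ gives $N(\mu_5)<9.3$ and $\int c(X)\,d\mu_5<0.105$.

For a full counting function, argue as in the case $n=15$. The fibre above $x$ contributes at most
\[
(3.75-1.1)X_0(x)^k+1.1\,\E\Bigl[(J+1)^{k-1}\sum_{e\le J}X_e(x)^k\Bigr],
\]
to be integrated against the uniform measure that gives mass $1$ to each of $A$ and $B$. By~\eqref{eq:nested}, the integral of each $X_e^k$ is at most $1+\E(J_3+1)^k<11.19$. Since $\E(J+1)^k<7.32$,
\[
N^*(\mu_5)\le\frac{(2.65+1.1\cdot7.32)\cdot11.19}{6.5}<18.5.
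\]
This completes the proof of Proposition~\ref{prop:five}.

\subsection{The prime seven}

\begin{proposition}\label{prop:seven}
There is a measure $\mu_7$ on $\Omega_7$, of density at most $5$, that vanishes on each given class whose modulus divides $105^h$ and is not divisible by $n$, and that satisfies
\[
|\mu_7|\ge0.544,\qquad N(\mu_7)\le12,\qquad N^*(\mu_7)\le24.
\]
\end{proposition}

\begin{proof}
Take $p=7$, $K=2.5$, $K'=3$, and $\lambda_0=0.82$. Since $\rho_7<1.7843$, the constant in~\eqref{eq:Lambda} is less than $1.2864$. The pairs in the following table are admissible, as the upper bounds in its last row show.
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\\hline
m(j)&0.651&0.584&0.487&0.356&0.192&0\\
\kappa(j)&0.7812&0.876&0.974&1.068&1.152&1.152\\
m(j)+H(\kappa(j))&0.8196&0.8193&0.8172&0.8143&0.8126&0.6206
\end{array}
\]
They satisfy $m(j)=0.651-c(j)=(1-j/6)\kappa(j)$. Extend $m$ and $\kappa$ to $[1,6]$ by linear interpolation. By convexity, every pair $(m(y),\kappa(y))$ is admissible. Since $\kappa$ is nondecreasing, $(1-y/6)\kappa(y)$ is concave between consecutive integers, and hence it is at least $m(y)$.

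Let $B_7$ be the union of the given classes whose moduli have largest prime factor $7$ and are not divisible by $n$, and take $Y$ from~\eqref{eq:alpha}. If $Y(x)<6$, spread the mass $m(Y(x))$ evenly over the points of the fibre outside $B_7$. The resulting measure $\nu_x$ has density at most $\kappa(Y(x))$, so it is admissible. If $Y(x)\ge6$, put $\nu_x=0$. In both cases $|\nu_x|\ge0.651-c(Y(x))$.

Put $\mu_7(x,y)=\mu_5(x)\nu_x(y)$. Jensen's inequality and Proposition~\ref{prop:five} give $|\mu_7|\ge0.651-0.107=0.544$. Lemma~\ref{lem:extend} gives $N(\mu_7)\le1.2864\cdot9.321<12$ and $N^*(\mu_7)\le1.2864\cdot18.5<24$. The density is at most $4.1\cdot1.152<5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n\in\{9,15\}$ and an odd distinct covering system. Let $\mathcal E$ be the set of its moduli that are divisible by $n$ and have all prime factors below $10^4$. Assume, contrary to the theorem, that every element of $\mathcal E$ is at least $10^{40}$. This includes the case $\mathcal E=\varnothing$.

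Start with the measure $\mu_7$ of Proposition~\ref{prop:seven}. Apply Proposition~\ref{prop:step} in turn to each prime $p\ge11$ up to the largest prime factor of $Q$. At $p$, let $B_p$ be the union of the classes whose moduli have largest prime factor $p$ and do not belong to $\mathcal E$. For $p<10^4$, none of these moduli is divisible by $n$. The final measure $\mu$ vanishes on every class with modulus outside $\mathcal E$, and Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:final}
|\mu|\ge0.544-1.0032\,(12\,G_{11}+24\,W)\ge0.544-1.0032\cdot0.5388>0.003.
\end{equation}

Let $\omega'(d)$ be the number of primes $p\ge11$ dividing $d$. The measure $\mu_7$ has density at most $5$, and each later fibre measure has mass at most $1$ and density at most $2.2$. Summing over the coordinates from the last to the first gives
\[
\mu(a_d+d\Z)\le5\cdot2.2^{\omega'(d)}/d.
\]
For $d\in\mathcal E$ we have $1/d\le10^{-10}d^{-3/4}$. Therefore
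\[
\sum_{d\in\mathcal E}\mu(a_d+d\Z)\le5\cdot10^{-10}\,n^{-3/4}\prod_{p\in\{3,5,7\}}\frac1{1-p^{-3/4}}\prod_{11\le p<10^4}\Bigl(1+\frac{2.2}{p^{3/4}-1}\Bigr).
\]
The factor $n^{-3/4}$ times the first product is less than $0.64$. By~\eqref{eq:primesum} in the appendix, the second product is less than $e^{15.4}<5\cdot10^6$. The sum is thus less than $0.002$. By~\eqref{eq:final}, some point of positive $\mu$-mass lies in none of the classes. This contradiction proves Theorem~\ref{thm:main}.

\appendix
\section{Computational details}

\subsection{Parameters for Proposition~\ref{prop:step}}\label{app:parameters}

Table~\ref{tab:parameters} covers $11\le p\le23$. The values of $r$ are exact, and the other entries are rounded. In every row, $F(2.2)<\lambda_0$ and $\Lambda<\Lambda_p$.

\begin{table}[ht]
\centering
\caption{Parameters for the primes from $11$ to $23$}\label{tab:parameters}
\begin{tabular}{rccccccc}
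\toprule
$p$&$r$&$K$&$K'$&$\rho_p$&$F(2.2)$&$\lambda_0$&$\Lambda$\\\midrule
11&0.83&3.9815&6.1918&1.4435&1.107&1.1150&1.55081\\
13&0.86&3.7401&5.9082&1.3641&1.089&1.1008&1.43620\\
17&0.90&3.4346&5.5393&1.2679&1.051&1.0808&1.30715\\
19&0.93&3.3060&5.3897&1.2366&1.061&1.0747&1.26715\\
23&0.95&3.1576&5.2024&1.1917&1.025&1.0632&1.21219\\
\bottomrule
\end{tabular}
\end{table}

Now let $p\ge29$, so that $r=1$ and $b=(2^k-1)/p+(3^k-2^k)/p^2$. For the twelve primes $29\le p\le73$, substitution gives $F(2.2)<\lambda_0$. The closest case is $p=29$, where $F(2.2)<1.042$ and $\lambda_0>1.052$. For $p\ge79$ we use $K\ge1.017\cdot2^{4/3}$ and $K'\ge1.017\cdot3^{4/3}$. These give $a(2.2)<2.265$ and $T_K(a(2.2))<58$, whence $F(2.2)<0.93<1<\lambda_0$.

For $r=1$, formula~\eqref{eq:Lambda} simplifies to
\[
\Lambda=1+\frac{1.017(2^k-1)}p+\frac1{p^2}\Bigl\{1.017(3^k-2^k)+\frac{(pb)^2}{2.24}+3^{4/3}\kappa_0(\rho_p-1)\Bigr\}.
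\]
The expression in braces decreases with $p$ and is less than $17.13$ at $p=29$. Since $1.017(2^k-1)<4.109$, we obtain $\Lambda\le\Lambda_p$.

\subsection{Finite sums over primes}\label{app:sums}

Starting from $G_{1009}\le2.08\cdot10^{-5}$, the recursion~\eqref{eq:recursion} gives the following upper bounds.
\begin{center}
\begin{tabular}{c|ccccccc}
\toprule
$p$&1009&503&307&211&101&73&41\\
$10^5G_p$&2.08&5.2&11&19&62.6&100&297\\\midrule
$p$&29&23&19&17&13&11&\\
$10^5G_p$&561&754&1074&1559&2543&4409&\\
\bottomrule
\end{tabular}
\end{center}

Finally, Section~\ref{sec:proof} uses
\begin{equation}\label{eq:primesum}
\sum_{11\le p<10^4}\frac1{p^{3/4}-1}<7.
\end{equation}
The primes below $100$ contribute less than $1.6$. The intervals between consecutive numbers in the list $100$, $200$, $500$, $1000$, $2000$, $5000$, $10^4$ contain $21$, $49$, $73$, $135$, $366$, and $560$ primes. Replacing each of these primes by the left endpoint of its interval bounds their total contribution by $5.3$.

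\begin{thebibliography}{9}

\bibitem{BBMSTsf}
P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe, and M.~Tiba.
The Erd\H os--Selfridge problem with square-free moduli.
\emph{Algebra Number Theory}, 15(3):609--626, 2021.

\bibitem{BBMST}
P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe, and M.~Tiba.
On the Erd\H os covering problem: the density of the uncovered set.
\emph{Invent. Math.}, 228(1):377--414, 2022.

\bibitem{BWM}
P.~Balister and T.~Walker Mackay.
Multiple coverings of the integers by arithmetic progressions, 2026.
arXiv:2611.36338.

\bibitem{DLLY}
X.~Dai, H.~Li, J.~Li, and S.~Yi.
On the moduli of distinct covering systems, 2026.
arXiv:2611.15110.

\bibitem{Dusart}
P.~Dusart.
The $k$th prime is greater than $k(\ln k+\ln\ln k-1)$ for $k\ge2$.
\emph{Math. Comp.}, 68(225):411--415, 1999.

\bibitem{Erdos}
P.~Erd\H os.
On integers of the form $2^k+p$ and some related problems.
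\emph{Summa Brasil. Math.}, 2:113--123, 1950.

\bibitem{Hough}
B.~Hough.
Solution of the minimum modulus problem for covering systems.
\emph{Ann. of Math. (2)}, 181(1):361--382, 2015.

\bibitem{HN}
R.~D. Hough and P.~P. Nielsen.
Covering systems with restricted divisibility.
\emph{Duke Math. J.}, 168(17):3261--3295, 2019.

\end{thebibliography}
\end{document}
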